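# 1-d Quantum Harmonic Oscillator with Time Quasi-periodic Quadratic Perturbation: a Short Proof of Reducibility by Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Zhao and Zhou proved that a one-parameter family of 1-d quantum harmonic oscillators with a small time quasi-periodic quadratic perturbation is reducible for a.e. parameter, and they classified the reduced operators. We give a short proof of their theorem which quotes no reducibility result. The KAM iteration is run for one parameter at a time, with no estimate on its dependence on the parameter. A single comparison inequality for quadratic forms then gives:

- reducibility outside a set of Hausdorff dimension zero;
- the measure estimate for the intervals of instability;
- the normal forms inside these intervals and at their endpoints.

The growth rates of Sobolev norms follow.

## 1. Introduction and main results

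This paper concerns the family of Schrödinger equations
$$
{\rm i}\partial_t u=\frac{\nu(E)}2H_0u+W(E,\omega t,x,-{\rm i}\partial_x)u,\qquad x\in\mathbb R, \tag{1}
$$
with $H_0=-\partial_x^2+x^2$, under the following hypotheses.

- The vector $\omega\in\mathbb R^d$ is Diophantine: for some $\gamma>0$ and $\tau>d-1$,
$$|\langle n,\omega\rangle|\ge\gamma|n|^{-\tau},\qquad n\in\mathbb Z^d\setminus\{0\}.$$
- The parameter $E$ runs over an interval $\mathcal I$, possibly unbounded, and $\nu\in C^1(\mathcal I,\mathbb R)$ satisfies $|\nu'|\ge l_1>0$.
- The perturbation is the Weyl quantization of
$$W=\tfrac12\big(a(E,\theta)x^2+2b(E,\theta)x\xi+c(E,\theta)\xi^2\big).$$
The real coefficients $a,b,c$ are $C^1$ in $E$ and analytic in $\theta\in\mathbb T^d=(\mathbb R/\mathbb Z)^d$. We write $|f|_r=\sup_{|\Im z|<r}|f(z)|$.

These hypotheses are implied by those of Liang–Zhao–Zhou [15].

### 1.1. Reducibility

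The following statement contains Theorem 1 of [15].

**Theorem 1.** *There is $\varepsilon_*=\varepsilon_*(\gamma,\tau,r,d,l_1)>0$ with the following property. Suppose that $0<\varepsilon_0\le\varepsilon_*$ and*
$$|\partial_E^ma|_r,\ |\partial_E^mb|_r,\ |\partial_E^mc|_r\le\varepsilon_0,\qquad m=0,1,\quad E\in\mathcal I.$$
*Then Eq. (1) is reducible for all $E$ outside a set of Hausdorff dimension zero, in particular for a.e. $E$. That is, an $L^2$-unitary substitution $u=U(\omega t)v$, quasi-periodic and analytic in $t$, turns it into ${\rm i}\partial_tv=Gv$ with $G$ independent of $t$.*

*Moreover, there are at most countably many closed intervals $\Lambda_j\subset\overline{\mathcal I}$, possibly single points, whose union $\mathcal O_{\varepsilon_0}$ satisfies ${\rm Leb}(\mathcal O_{\varepsilon_0})<\varepsilon_0^{1/40}$, such that Eq. (1) has a reduction of the following form.*

1. *For a.e. $E\in\mathcal I\setminus\mathcal O_{\varepsilon_0}$, $G$ is unitarily equivalent to $\varrho H_0$ with $\varrho>0$.*
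2. *When ${\rm Leb}(\Lambda_j)>0$, $G$ is unitarily equivalent*
   - *to $-\frac{{\rm i}\lambda}2(x\cdot\partial_x+\partial_x\cdot x)$ with $\lambda>0$, for every $E\in{\rm int}\,\Lambda_j$;*
   - *to $-\frac\kappa2x^2$ with $\kappa\ne0$, for every $E\in\partial\Lambda_j\setminus\partial\mathcal I$.*
3. *When ${\rm Leb}(\Lambda_j)=0$, we have $G=0$ for $E\in\Lambda_j$.*

**Remark 1.1.** Analyticity is meant in the sense given by the construction in [15]: $U$ is a finite product of exponentials of quadratic operators with real-analytic coefficients. Two factors suffice, see (4).

We briefly recall the earlier work. The exact correspondence between classical and quantum quadratic Hamiltonians was used for periodic forcing by Hagedorn–Loss–Slawny [10], and for quasi-periodic forcing by Bambusi–Grébert–Maspero–Robert [3]. It turns Theorem 1 into a statement on ${\rm sl}(2,\mathbb R)$-linear systems. As observed in [16], the metaplectic representation shortens this passage.

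The difficulty lies in the classical statement. For it, [15] relies on the KAM theory of Eliasson [7], with piecewise $C^2$ control in $E$ at every step, and follows the resonant intervals through the iteration (see also Hadj Amor [9]). Later versions of the KAM scheme can be found in [11, 13]. For Schrödinger operators, one can also pass from a.e. rotation number to a.e. energy by the results of Deift–Simon [6], as in Puig [18]. Gap edges are usually treated by the averaging argument of Moser–Pöschel [17].

### 1.2. Sobolev norms

For $s\ge0$, let $\mathcal H^s$ be the domain of $H_0^{s/2}$, with norm $\|\psi\|_{\mathcal H^s}=\|H_0^{s/2}\psi\|_{L^2}$. We write $f\simeq g$ if $f/g$ lies between two positive constants. We also recover Theorem 2 of [15].

**Theorem 2.** *In the setting of Theorem 1, let $u$ solve Eq. (1) with $0\ne u(0)\in\mathcal H^s$. For $t\ge0$, with constants depending on $s$, $E$ and $u(0)$:*

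- *in cases 1 and 3, $\|u(t)\|_{\mathcal H^s}\simeq1$;*
- *in case 2, $\|u(t)\|_{\mathcal H^s}\simeq e^{\lambda st}$ for $E\in{\rm int}\,\Lambda_j$, and $\|u(t)\|_{\mathcal H^s}\simeq|\kappa|^s(1+t^2)^{s/2}$ for $E\in\partial\Lambda_j\setminus\partial\mathcal I$.*

Growth rates were computed through the metaplectic representation in [16] for non-reducible equations, and in [14] in higher dimension. We take the same point of view and treat all cases with one estimate.

### 1.3. Idea of the proof

The classical Hamiltonian is a strictly monotone function of $E$. This remains true if we apply to the *whole family* a conjugacy constructed for *one* value of $E$.

At a resonance, the conjugated system is very small. A slight increase of the Hamiltonian therefore makes it positive definite and moves its rotation number. It follows that two parameters with the same resonance are very close (Lemma 5.1). This gives both a.e. reducibility and the measure of $\mathcal O_{\varepsilon_0}$. The same comparison determines the normal forms from the signs of one quadratic form (Lemma 5.2).

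Thus we need no parameter derivatives in the iteration, no transversality of eigenvalues, no tracking of resonant intervals, no spectral theory and no averaging at the gap edges. The only outside results used are the standard facts on quantization stated in Section 2.

Several ingredients are due to others. The iteration in Section 4 is a version without parameters of Eliasson's scheme [7], whose removal of resonances goes back to [17]. The finiteness of resonances for rational rotation numbers is also from [7]. The rotation number is that of Johnson–Moser [12]. The closest precedent for our covering argument is Avila's work [1] on one-frequency Schrödinger operators, where resonant energies are covered using lower bounds on increments of the integrated density of states. Monotonicity as a substitute for the Schrödinger structure was developed by Avila–Krikorian [2]. Our contribution is to derive every assertion about the parameter in Theorem 1 from the elementary inequality (10).

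Section 2 fixes notation, and Section 3 transfers reducibility from the classical to the quantum equation. Section 4 studies a single classical system. Theorems 1 and 2 are proved in Section 5.

## 2. Classical and quantum quadratic Hamiltonians

Matrices carry the operator norm, and $\|\cdot\|_\infty$ is its supremum over real $\theta$. For $n\in\mathbb Z^d$, we take $|n|=\sum|n_i|$ and put $\langle n\rangle=2\pi\langle n,\omega\rangle$. For
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad A=\begin{pmatrix}b&c\\-a&-b\end{pmatrix}\in{\rm sl}(2,\mathbb R),\qquad X=\begin{pmatrix}x\\ \xi\end{pmatrix},$$
set
$$q_A(X)=\langle AX,JX\rangle=ax^2+2bx\xi+c\xi^2 .$$
The Hamiltonian of $X'=AX$ is $\frac12q_A$. With $D=-{\rm i}\partial_x$, its Weyl quantization is
$${\rm Op}(A)=\tfrac12\big(ax^2+b(xD+Dx)+cD^2\big).$$
For $P\in{\rm SL}(2,\mathbb R)$, the identity $P^\top JP=J$ gives
$$q_{P^{-1}AP}(X)=q_A(PX). \tag{2}$$

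A *system* is an analytic map $A:\mathbb T^d\to{\rm sl}(2,\mathbb R)$, identified with the equation $X'=A(\omega t)X$. A *conjugacy* is an analytic map $Y:\mathbb R^d\to{\rm SL}(2,\mathbb R)$ with $Y(\cdot+p)=\pm Y$ for each $p\in\mathbb Z^d$. The substitution $X=Y(\omega t)\tilde X$ turns $A$ into the system
$$A^Y=Y^{-1}AY-Y^{-1}\partial_\omega Y,\qquad \partial_\omega=\langle\omega,\partial_\theta\rangle .$$
We call $A$ *reducible* if some $A^Y$ is constant.

By polar decomposition,
$$Y=e^{\phi J}e^{S},\qquad S=\tfrac12\log(Y^\top Y), \tag{3}$$
where $S$ is symmetric, traceless and analytic on $\mathbb T^d$, and $\phi$ is real-analytic on $\mathbb R^d$. There is a unique $m\in\mathbb Z^d$ such that $\phi(\theta)-\pi\langle m,\theta\rangle$ is $\mathbb Z^d$-periodic. We call it $\deg Y$.

The degree is unchanged by homotopies and by uniformly small perturbations. Since $Y$ is homotopic to $e^{\pi\langle m,\theta\rangle J}$, the degree is additive under products. It vanishes on constants, and on $e^Z$ for $Z:\mathbb T^d\to{\rm sl}(2,\mathbb R)$.

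**Proposition 1** (metaplectic representation; [8, Chapter 4], [5]). *The connected double cover ${\rm Mp}$ of ${\rm SL}(2,\mathbb R)$ has a strongly continuous unitary representation $\mu$ on $L^2(\mathbb R)$ such that $\mu(\exp B)=e^{-{\rm i}\,{\rm Op}(B)}$ for $B\in{\rm sl}(2,\mathbb R)$. If $g(t)\in{\rm Mp}$ is the continuous lift, with $g(0)=1$, of the fundamental matrix of $X'=A(\omega t)X$, then $\mu(g(t))$ is the propagator of ${\rm i}\partial_tu={\rm Op}(A(\omega t))u$.*

In particular, matrices conjugate under ${\rm SL}(2,\mathbb R)$ have unitarily equivalent quantizations. For Theorem 2 only, we use the standard equivalence of norms (see [4])
$$\|\psi\|_{\mathcal H^s}\simeq\|\psi\|_{L^2}+\||x|^s\psi\|_{L^2}+\||D|^s\psi\|_{L^2}.$$

## 3. Quantum reducibility and Sobolev norms

### 3.1. Quantization of a conjugacy

**Proposition 2.** *Suppose that $A^Y=B$ is constant. With $\phi,S$ as in (3), put*
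$$U(\theta)=e^{-\frac{\rm i}2\phi(\theta)H_0}\,e^{-{\rm i}\,{\rm Op}(S(\theta))}. \tag{4}$$
*Then $U$ is $4\mathbb Z^d$-periodic, and $u=U(\omega t)v$ turns ${\rm i}\partial_tu={\rm Op}(A(\omega t))u$ into ${\rm i}\partial_tv=Gv$ with $G={\rm Op}(B)$. Up to unitary equivalence:*

- (I) *if $q_B$ is definite, then $G=\varrho H_0$, and $Y$ can be changed so that $\varrho>0$;*
- (II) *if $q_B$ takes both signs, then $G=-\frac{{\rm i}\lambda}2(x\cdot\partial_x+\partial_x\cdot x)$ with $\lambda=\sqrt{-\det B}>0$;*
- (III) *if $q_B$ has rank one, then $G=-\frac\kappa2x^2$ with $\kappa\neq0$.*

*Proof.* Periodicity follows from $e^{-2\pi{\rm i}H_0}={\rm Id}$. We have $U=\mu(\tilde Y)$, where $\tilde Y=\exp(\phi J)\exp(S)$ is a lift of $Y$ to ${\rm Mp}$. The fundamental matrix of $A$ is
$$\Phi(t)=Y(\omega t)e^{tB}Y(0)^{-1}.$$
By uniqueness of lifts, the propagator is $U(\omega t)e^{-{\rm i}tG}U(0)^{-1}$, which is the asserted reduction.

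A linear change of variables of determinant one brings $q_B$ to $2\varrho(x^2+\xi^2)$, $2\lambda x\xi$ or $-\kappa x^2$, respectively. By (2), this gives the three forms of $G$. In case (I) we may thus assume $B=2\varrho J$. Replacing $Y$ by $Ye^{\pi\langle n,\theta\rangle J}$ replaces $\varrho$ by $\varrho-\langle n\rangle/4$, which is positive for a suitable $n$. ∎

### 3.2. Growth via reducibility

**Proposition 3.** *In the setting of Proposition 2, every solution with $0\ne u(0)\in\mathcal H^s$ satisfies $\|u(t)\|_{\mathcal H^s}\simeq\|e^{tB}\|^s$.*

*Proof.* Write the singular value decomposition
$$\Phi(t)=e^{\alpha J}\,{\rm diag}(L,L^{-1})\,e^{\beta J},\qquad L=\|\Phi(t)\|\ge1 .$$
Up to sign, the rotations are quantized by $e^{-{\rm i}\alpha H_0/2}$ and $e^{-{\rm i}\beta H_0/2}$, which are isometries of $\mathcal H^s$. The diagonal factor is quantized by $\psi\mapsto L^{-1/2}\psi(\cdot/L)$. With $\psi_\beta=e^{-{\rm i}\beta H_0/2}u(0)$, we get
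$$\|u(t)\|_{\mathcal H^s}\simeq\|\psi_\beta\|_{L^2}+L^s\||x|^s\psi_\beta\|_{L^2}+L^{-s}\||D|^s\psi_\beta\|_{L^2}.$$
The three $L^2$-norms are positive, continuous and periodic functions of $\beta$. Hence $\|u(t)\|_{\mathcal H^s}\simeq L^s$. Finally, $L\simeq\|e^{tB}\|$ because $Y$ and $Y^{-1}$ are bounded. ∎

## 4. Reducibility of a single classical system

### 4.1. Rotation number

Write a nonzero solution of $X'=A(\theta+\omega t)X$ as $|X|\,e_\varphi$, with $e_\varphi=(\cos\varphi,-\sin\varphi)^\top$. Then
$$\varphi'=q_{A(\theta+\omega t)}(e_\varphi). \tag{5}$$
This equation is $\pi$-periodic in $\varphi$, and its solutions do not cross. So the increments of any two solutions over the same time interval differ by at most $\pi$.

Let $f_A(T)$ be the average over $\theta\in\mathbb T^d$ of $\varphi(T)$, where $\varphi(0)=0$. By translation invariance of the average,
$$|f_A(T+T')-f_A(T)-f_A(T')|\le\pi .$$
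Thus $f_A+\pi$ is subadditive and $f_A-\pi$ is superadditive. Consequently the *rotation number* $\rho(A)=\lim_{T\to\infty}f_A(T)/T$ exists, and $|\rho(A)-f_A(T)/T|\le\pi/T$.

**Lemma 4.1.**

- (a) *$\rho$ is continuous for $\|\cdot\|_\infty$, and $q_A\le q_{A'}$ implies $\rho(A)\le\rho(A')$. Moreover, $\rho(A)$ lies between the minimum and the maximum of $q_{A(\theta)}(e_\varphi)$. In particular, $|\rho(A)|\le\|A\|_\infty$.*
- (b) *If some fixed $X$ satisfies $q_{A(\theta)}(X)<0$ for all $\theta$, then $\rho(A)\le0$. The same holds with both inequalities reversed.*
- (c) *$\rho(A)=\rho(A^Y)+\frac12\langle\deg Y\rangle$.*
- (d) *For constant $B$, we have $|\rho(B)|=\sqrt{\det B}$ if $\det B>0$, and $\rho(B)=0$ otherwise.*

*Proof.* (a) The function $\rho$ is a uniform limit of the continuous functions $A\mapsto f_A(T)/T$. The rest follows by comparison in (5).

(b) A solution of (5) cannot cross an angle of $X$ upwards, so it is bounded above for $t\geq0$. The other case is symmetric.

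(c) In (3), the positive matrix $e^S$ turns every vector by less than $\pi/2$. The factor $e^{\phi J}$ adds $\phi(\theta+\omega t)=\frac12\langle\deg Y\rangle t+O(1)$ to the angle.

(d) If $\det B>0$, then $B$ is ${\rm SL}(2,\mathbb R)$-conjugate to $\pm\sqrt{\det B}\,J$. Otherwise $B$ has a real eigenvector. ∎

### 4.2. One KAM step

For $F=\sum_n\hat F(n)e^{2\pi{\rm i}\langle n,\theta\rangle}$, we use the Banach algebra norm
$$\|F\|_h=\sum_n\|\hat F(n)\|e^{h|n|}.$$
A matrix $B\in{\rm sl}(2,\mathbb R)$ has eigenvalues $\pm{\rm i}\zeta$, where $\zeta=\sqrt{\det B}$ is nonnegative or purely imaginary. We call $B$ *$(N,\eta)$-non-resonant* if
$$|2\zeta-\langle n\rangle|\ge\eta\qquad\text{for }0<|n|\le N.$$
In a suitable orthonormal basis of $\mathbb C^2$,
$$B=\begin{pmatrix}{\rm i}\zeta&\beta\\0&-{\rm i}\zeta\end{pmatrix},\qquad|\beta|\le\|B+B^*\|. \tag{6}$$
The inequality holds because $\beta$ is an entry of $B+B^*$ in that basis.

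**Lemma 4.2.** *There is an absolute constant $C$ with the following property. Let $0<\delta<h$ and $0<\eta\le\min(1,\gamma N^{-\tau})$. Let $B$ be $(N,\eta)$-non-resonant with $\|B+B^*\|\le1$, and let $F$ be a system with $\sigma:=C\eta^{-3}\|F\|_h\le1$. Then there is $Z:\mathbb T^d\to{\rm sl}(2,\mathbb R)$ such that*
$$(B+F)^{e^Z}=B+\hat F(0)+F_+,\qquad\|Z\|_h\le\sigma,\qquad\|F_+\|_{h-\delta}\le(e^{-N\delta}+\sigma)\|F\|_h .$$

*Proof.* Split $F=\hat F(0)+P+T$, where $P$ contains the modes $0<|n|\le N$ and $T$ the modes $|n|>N$.

Let $0<|n|\le N$. By (6), the operator ${\rm i}\langle n\rangle-[B,\cdot\,]$ on ${\rm sl}(2,\mathbb C)$ is represented by a triangular $3\times3$ matrix. Its diagonal entries ${\rm i}\langle n\rangle$ and ${\rm i}(\langle n\rangle\pm2\zeta)$ have modulus at least $\eta$, and its other entries have modulus at most $2$. Its inverse therefore has norm at most $C'\eta^{-3}$, with $C'$ absolute. Solving mode by mode, we find $Z$ with
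$$\partial_\omega Z-[B,Z]=P,\qquad\|Z\|_h\le C'\eta^{-3}\|F\|_h .$$
By uniqueness, $\hat Z(-n)=\overline{\hat Z(n)}$, so $Z$ is real. Now
$$e^{-Z}Be^Z-e^{-Z}\partial_\omega e^Z=B+\int_0^1e^{-sZ}\big([B,Z]-\partial_\omega Z\big)e^{sZ}\,ds,$$
and hence
$$F_+=T+(e^{-Z}Fe^Z-F)-\int_0^1(e^{-sZ}Pe^{sZ}-P)\,ds .$$
We have $\|T\|_{h-\delta}\le e^{-N\delta}\|F\|_h$. Each of the other two terms has norm at most $(e^{2\|Z\|_h}-1)\|F\|_h$. Taking $C=20C'$ proves the lemma. ∎

### 4.3. The iteration

For a fixed $E$, the system associated with Eq. (1) is
$$A=\nu J+F_0,\qquad F_0=\begin{pmatrix}b&c\\-a&-b\end{pmatrix}.$$
By Cauchy's estimates, $\|F_0\|_{h_0}\le C_0\varepsilon_0$ for some $h_0>0$ and $C_0\ge1$ depending only on $r,d$. For $j\ge0$, define
$$\varepsilon_j=\varepsilon_0^{(3/2)^j},\qquad\eta_j=\varepsilon_j^{1/10},\qquad\delta_j=\frac{h_0}{2\cdot100^{j}},$$
$$N_j=\frac{|\ln\varepsilon_j|}{\delta_j}=150^jN_0,\qquad M_j=N_j^{(\tau+1)(j+1)}.$$
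As $\varepsilon_0\to0$, we have $N_0\to\infty$ and $\ln M_j=O\big((j+1)^2\ln|\ln\varepsilon_0|\big)$, whereas $|\ln\varepsilon_j|=(3/2)^j|\ln\varepsilon_0|$. So for small $\varepsilon_0$ and all $j\geq 0$,
$$M_j\le\varepsilon_j^{-1/200},\qquad\gamma(100N_j)^{-\tau}\ge2\eta_j . \tag{7}$$
All smallness conditions on $\varepsilon_0$ in this subsection depend only on $\gamma,\tau,r,d$. In particular, they do not depend on $\nu\in\mathbb R$.

**Proposition 4.** *For $\varepsilon_0$ small enough, there are conjugacies $Y_j$ and a set $\mathcal R\subset\mathbb N$ of "resonant steps" with the following properties.*

1. *For $j\in\mathcal R$,*
$$\|Y_{j+1}\|_\infty\le M_j,\qquad|\deg Y_{j+1}|\le2N_j,\qquad\|A^{Y_{j+1}}\|_\infty\le\eta_jM_j .$$
2. *If $\mathcal R$ is finite, then $A$ is reducible.*
3. *If $2\rho(A)=\langle k\rangle$ with $k\in\mathbb Z^d$, then $A$ is reducible to a matrix $B$ with $\det B\le0$. If in addition $k\ne0$, then $\mathcal R\neq\emptyset$.*

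*Proof.* Starting from $Y_0={\rm Id}$ and $B_0=\nu J$, we construct $A^{Y_j}=B_j+F_j$ and widths $h_j$ with
$$h_j\ge2\delta_j,\qquad\|F_j\|_{h_j}\le C_0\varepsilon_j,\qquad\|B_j+B_j^*\|\le2\sum_{i<j}\varepsilon_i^{0.95}\le1. \tag{8}$$
At step $j$ we first choose a conjugacy $Q_j$, write $(B_j+F_j)^{Q_j}=B'+F'$, and choose numbers $(N,h,\delta)$ for Lemma 4.2.

*Non-resonant case.* If $B_j$ is $(N_j,\eta_j)$-non-resonant, take
$$Q_j={\rm Id},\qquad B'=B_j,\qquad F'=F_j,\qquad(N,h,\delta)=(N_j,h_j,\delta_j).$$

*Resonant case.* Otherwise put $j$ in $\mathcal R$. Choose $n$ with $0<|n|\le N_j$ and $|2\zeta-\langle n\rangle|<\eta_j$, where $\zeta=\sqrt{\det B_j}$. By (7), $\zeta$ is real and $2\zeta\ge\frac\gamma2N_j^{-\tau}\ge\eta_j$. The matrix $K=B_j/\zeta$ is ${\rm SL}(2,\mathbb R)$-conjugate to $\pm J$, and (6) gives
$$1+\|K\|\le2+\zeta^{-1}\le\tfrac12N_j^{\tau+1}. \tag{9}$$
Take $(N,h,\delta)=(100N_j,\,3\delta_{j+1},\,\delta_{j+1})$ and
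$$Q_j=e^{\pi\langle n,\theta\rangle K}=e^{{\rm i}\pi\langle n,\theta\rangle}\frac{{\rm Id}-{\rm i}K}2+e^{-{\rm i}\pi\langle n,\theta\rangle}\frac{{\rm Id}+{\rm i}K}2 .$$
This is a conjugacy of degree $\pm n$ which commutes with $B_j$. Therefore
$$B'=\big(\zeta-\tfrac12\langle n\rangle\big)K=\Big(1-\frac{\langle n\rangle}{2\zeta}\Big)B_j,\qquad F'=Q_j^{-1}F_jQ_j .$$
The factor in front of $B_j$ has modulus at most $1$, so $\|B'+B'^*\|\le\|B_j+B_j^*\|$. The eigenvalues of $B'$ have modulus less than $\eta_j/2$, so $B'$ is $(100N_j,\eta_j)$-non-resonant by (7). Conjugation by $Q_j$ shifts Fourier modes by $0$ or $\pm n$. Since $e^{hN_j}=\varepsilon_j^{-0.03}$, (7) and (9) give
$$\|F'\|_h\le(1+\|K\|)^2e^{hN_j}C_0\varepsilon_j\le C_0\varepsilon_j^{0.96}.$$

*End of the step.* In both cases, $B'$ is $(N,\eta_j)$-non-resonant, $\|F'\|_h\le\varepsilon_j^{0.95}$ and $e^{-N\delta}=\varepsilon_j$. Lemma 4.2 applies with $\eta=\eta_j$ and $\sigma\le C\varepsilon_j^{0.65}\le\varepsilon_j^{0.6}$. Call its output $Z_j$ and $F_{j+1}$, and set
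$$Y_{j+1}=Y_jQ_je^{Z_j},\qquad B_{j+1}=B'+\widehat{F'}(0),\qquad h_{j+1}=h-\delta .$$
Then $h_{j+1}\ge2\delta_{j+1}$ and
$$\|F_{j+1}\|_{h_{j+1}}\le(\varepsilon_j+\varepsilon_j^{0.6})\varepsilon_j^{0.95}\le\varepsilon_{j+1}.$$
Thus (8) holds for $j+1$. Note that $\deg Y_{j+1}\ne\deg Y_j$ exactly when $j\in\mathcal R$.

*Proof of 1.* By (9), $\|Q_ie^{Z_i}\|_\infty\le N_i^{\tau+1}$ for every $i$, so $\|Y_{j+1}\|_\infty\le M_j$. Also, $|\deg Y_{j+1}|\le\sum_{i\le j}N_i\le2N_j$. For $j\in\mathcal R$,
$$\|B_{j+1}+F_{j+1}\|_\infty\le\tfrac12\eta_j\|K\|+\varepsilon_j^{0.95}+\varepsilon_{j+1}\le\eta_jM_j .$$

*Proof of 2.* Suppose that all steps $j\ge j_0$ are non-resonant. For these $j$,
$$h_j\ge2\delta_{j_0}-\sum_{i\ge j_0}\delta_i\ge h_*:=\tfrac12\delta_{j_0},$$
$$\|Z_j\|_{h_*}\le\varepsilon_j^{0.6},\qquad\|B_{j+1}-B_j\|\le C_0\varepsilon_j .$$
Hence $e^{Z_{j_0}}e^{Z_{j_0+1}}\cdots$ converges for $\|\cdot\|_{h_*}$. So $Y_j$ converges uniformly, with its derivatives, to an analytic conjugacy $Y$ of degree $\deg Y_{j_0}$. Moreover, $A^Y=B:=\lim B_j$ and $\|B-B_j\|=O(\varepsilon_j)$.

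*Proof of 3.* For large $j\in\mathcal R$, assertion 1 and Lemma 4.1(a),(c) give
$$|\langle k-\deg Y_{j+1}\rangle|=2|\rho(A^{Y_{j+1}})|\le2\eta_jM_j<\gamma(|k|+2N_j)^{-\tau}.$$
The Diophantine condition then forces $\deg Y_{j+1}=k$. Two successive resonant steps cannot both end with degree $k$, so $\mathcal R$ is finite.

Let $Y$ and $B$ be the limits constructed above. Then $2\rho(B)=\langle n\rangle$ with $n=k-\deg Y$. If $n\ne0$, Lemma 4.1(d) gives $2\sqrt{\det B}=|\langle n\rangle|>0$, whence
$$2\sqrt{\det B_j}=|\langle n\rangle|+O(\varepsilon_j).$$
Every large step would then be resonant, a contradiction. So $\deg Y=k$ and $\rho(B)=0$, which means $\det B\le0$. Finally, if $\mathcal R$ is empty, then $k=\deg Y=0$. ∎

## 5. Proof of Theorems 1 and 2

Let $A_E=\nu(E)J+F_0(E,\cdot)$, so that Eq. (1) reads ${\rm i}\partial_tu={\rm Op}(A_E(\omega t))u$. Replacing $E$ by $-E$ if necessary, we assume $\nu'\ge l_1$. If $\varepsilon_0\le l_1/4$, then
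$$\partial_Eq_{A_E}(X)\ge(l_1-2\varepsilon_0)|X|^2\ge\tfrac12l_1|X|^2 .$$
For any conjugacy $Y$, we have $A_{E'}^Y-A_E^Y=Y^{-1}(A_{E'}-A_E)Y$ and $\|Y^{-1}\|=\|Y\|$. By (2), for every $\theta$ and every unit vector $X$,
$$\boxed{\;q_{A_{E'}^Y}(X)-q_{A_E^Y}(X)\ge\frac{l_1\,(E'-E)}{2\|Y\|_\infty^2}\qquad(E<E').\;} \tag{10}$$

### 5.1. Resonant parameters

Apply Proposition 4 to each $A_E$ separately, obtaining $\mathcal R(E)$ and $Y_j(E)$. We need no regularity of these objects in $E$, not even measurability. Define
$$R_{j,m}=\{E\in\mathcal I:\ j\in\mathcal R(E),\ \deg Y_{j+1}(E)=m\}.$$

**Lemma 5.1.** *For each $j$, at most $(5N_j)^d$ of the sets $R_{j,m}$ are nonempty, and each has diameter at most $4\eta_jM_j^3/l_1$.*

*Proof.* The first claim follows from $|m|\le2N_j$.

Let $E<E'$ belong to $R_{j,m}$, and put $Y=Y_{j+1}(E)$ and $Y'=Y_{j+1}(E')$. These conjugacies have the same degree, so
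$$\rho(A_{E'}^{Y})=\rho(A_{E'}^{Y'})\le\eta_jM_j .$$
On the other hand, $\|A_E^Y\|_\infty\le\eta_jM_j$ and $\|Y\|_\infty\le M_j$. By (10) and Lemma 4.1(a),
$$\rho(A_{E'}^Y)\ge\frac{l_1(E'-E)}{2M_j^2}-\eta_jM_j .$$
Comparing the two bounds proves the lemma. ∎

### 5.2. Intervals of constant rotation number

By Lemma 4.1(a), $E\mapsto\rho(A_E)$ is continuous and nondecreasing. Hence, for $k\in\mathbb Z^d$,
$$L_k=\{E\in\mathcal I:\ 2\rho(A_E)=\langle k\rangle\}$$
is a relatively closed subinterval of $\mathcal I$, possibly empty. For every $E\in L_k$, Proposition 4 provides a conjugacy $Y$ with $A_E^Y=B$ and $\det B\le0$.

**Lemma 5.2.** *Let $E\in L_k\cap{\rm int}\,\mathcal I$, and let $B$ be as above. Then $L_k$ contains a point to the right of $E$ if and only if $q_B$ takes a negative value. It contains a point to the left of $E$ if and only if $q_B$ takes a positive value.*

*Proof.* Let $E'>E$. Since $\rho(B)=0$, Lemma 4.1(c) gives
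$$\rho(A_{E'}^Y)=\rho(A_{E'})-\rho(A_E)\ge0 .$$
If $q_B\ge0$, then $q_{A_{E'}^Y}$ is uniformly positive definite by (10). So $\rho(A_{E'}^Y)>0$ and $E'\notin L_k$.

If $q_B(X)<0$ for some $X$, then $q_{A_{E'}^Y(\theta)}(X)<0$ for all $\theta$ when $E'$ is close to $E$. Lemma 4.1(b) gives $\rho(A_{E'}^Y)\le0$, so $E'\in L_k$.

The argument for $E'<E$ is the same with the signs reversed. ∎

### 5.3. Conclusion

**Proof of Theorem 1.** By Proposition 2, it suffices to reduce $A_E$ and to determine the type of $q_B$.

*Reducibility.* If $A_E$ is not reducible, then $\mathcal R(E)$ is infinite. So the non-reducible parameters lie in $\bigcup_{j\ge j_0}\bigcup_mR_{j,m}$ for every $j_0$. By Lemma 5.1 and (7), for every $p>0$,
$$\sum_{j,m}({\rm diam}\,R_{j,m})^p\le\sum_j(5N_j)^d\big(4\varepsilon_j^{0.085}/l_1\big)^p<\infty,$$
because $N_j$ grows only geometrically. These parameters therefore form a set of Hausdorff dimension zero.

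*Measure estimate.* Let the $\Lambda_j$ be the closures of those $L_k$ which meet ${\rm int}\,\mathcal I$. Their union $\mathcal O_{\varepsilon_0}$ differs from $\bigcup_kL_k$ at most by endpoints of $\mathcal I$.

By Lemma 4.1(a), $|\rho(A_E)-\nu(E)|\le2\varepsilon_0$, so $L_0$ has length at most $4\varepsilon_0/l_1$. By assertion 3 of Proposition 4, all other $L_k$ are contained in $\bigcup_{j,m}R_{j,m}$. Since $N_j^d\le M_j$ and $\eta_jM_j^4\le\varepsilon_j^{0.08}$, Lemma 5.1 gives
$${\rm Leb}(\mathcal O_{\varepsilon_0})\le\frac4{l_1}\Big(\varepsilon_0+5^d\sum_{j\ge0}\varepsilon_j^{0.08}\Big)<\varepsilon_0^{1/40}$$
when $\varepsilon_*$ is small enough.

*Normal forms.* For a.e. $E\in\mathcal I\setminus\mathcal O_{\varepsilon_0}$, the system $A_E$ is reducible to some $B$, and $E$ lies in no $L_k$. By Lemma 4.1(c),(d), $\rho(B)\ne0$ and $\det B>0$. So $q_B$ is definite, and we are in case (I) of Proposition 2.

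Now let $\Lambda_j=\overline{L_k}$ and $E\in\Lambda_j\setminus\partial\mathcal I$. Then $E\in L_k$, and Lemma 5.2 applies.

- If $E\in{\rm int}\,\Lambda_j$, then $q_B$ takes both signs. This is case (II).
- If $E$ is an endpoint and ${\rm Leb}(\Lambda_j)>0$, then $q_B$ is semidefinite and nonzero. As $\det B\le0$, it has rank one. This is case (III).
- If $\Lambda_j$ is a single point, this point lies in ${\rm int}\,\mathcal I$ by our choice of the $\Lambda_j$, and $q_B$ takes neither sign. Hence $B=0$ and $G=0$. ∎

**Proof of Theorem 2.** For $t\ge0$, we have $\|e^{tB}\|\simeq1$ in case (I) and when $B=0$. In case (II), $\|e^{tB}\|\simeq e^{\lambda t}$. In case (III), $e^{tB}={\rm Id}+tB$ with $B\neq0$, so $\|e^{tB}\|\simeq|\kappa|(1+t^2)^{1/2}$, with constants depending on $E$. Proposition 3 gives the result. ∎
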